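\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\F_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
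\newtheorem*{remark*}{Remark}

\begin{document}

\title[Capitulation in $K(\mu_\ell)$]{A principal ideal theorem for cyclotomic extensions of prime conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ideals of a totally real number field $K$ are known to become principal once enough roots of unity are adjoined. The standard constructions treat one ideal class at a time, and each step adds to the conductor. Gras has conjectured that a single prime suffices: for each $p$, the $p$-class group of $K$ should capitulate in $K(\mu_\ell)$ for infinitely many primes $\ell$.

In this paper we prove the conjecture for fields of degree $n\ge 5$ with Galois group $\Sym_n$. All primes $p$ are allowed, including $p=2$, subject to a condition on ramification indices when $p$ divides $n$. For $n\ge 7$ the result extends to the alternating group and to every signature. In particular, if $K$ is any number field of degree at least $7$ with squarefree discriminant, then every ideal of $K$ becomes principal in $K(\mu_\ell)$ for a positive proportion of primes $\ell$. The proof bounds the class groups along the $p$-tower in $K(\mu_\ell)/K$ by prescribing the leading terms of their relations as Galois modules.
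\end{abstract}


\maketitle

\parskip=10pt plus 2pt minus 2pt

\section{Introduction}

\subsection{Motivation}

Every ideal of a number field $K$ becomes principal in some finite extension. When this happens in $L$, one says that the class of the ideal \emph{capitulates} in $L$. It is easy to manufacture such a field: if $\mathfrak{a}^h=(a)$, one adjoins an $h$th root of $a$. It is much harder to decide whether capitulation takes place in an extension of a prescribed kind. The model result is Furtw\"angler's principal ideal theorem \cite{Furtwangler}, according to which the entire class group capitulates in the Hilbert class field.

The Hilbert class field is built from the class group, so it is natural to ask whether extensions which are defined without reference to $K$ can do the same job. The first candidates are the cyclotomic ones. They do not always succeed, because the minus part of the class group of a CM field persists in CM extensions up to $2$-torsion (see \cite{Brumer} for the class group of the ring of all cyclotomic integers). For totally real fields the expectation is the opposite. Greenberg's conjecture \cite{Greenberg} predicts that the $p$-class groups in the cyclotomic $\Z_p$-extension of such a field have bounded order, or equivalently that each of them capitulates higher up in the tower.

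Unconditional results are available when one is free to choose the conductor. Gras \cite{Gras97} and Kurihara \cite{Kurihara} proved that every ideal of a totally real field becomes principal in its compositum with a real abelian field, and Bosca \cite{Bosca} extended this to fields with at least one real place. The idea is to represent a given class by a prime ideal, and then to ramify heavily at the rational prime below it. Repeating this for enough classes produces an extension whose conductor has many prime factors.

On the basis of extensive computations, Gras proposed that one prime should be enough (see \cite{Gras23} and \cite[Conj.~1.4]{GrasConj}). Write $\Cl_p(K)$ for the $p$-part of the class group of $K$. If $\ell$ is a prime which is unramified in $K$ and $2p^N$ divides $\ell-1$, write $K_{\ell,p^N}$ for the extension of $K$ of degree $p^N$ inside $K(\mu_\ell)$.

\begin{conjecture*}[Gras]
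Let $K$ be totally real, let $p$ be a prime dividing its class number, and let $N$ be sufficiently large. Each of the following holds for infinitely many primes $\ell\equiv 1 \pmod{2p^N}$.
\begin{enumerate}
\item[(a)] The group $\Cl_p(K)$ capitulates in $K(\mu_\ell)$.
\item[(b)] For some $j\le N$, the group $\Cl_p(K_{\ell,p^j})$ is annihilated by $p^{a}$ and by $(\gamma-1)^b$, where $\gamma$ generates $\Gal(K_{\ell,p^j}/K)$ and $a+\lfloor\log_p b\rfloor\le j$.
\item[(c)] For some $j<N$, the groups $\Cl_p(K_{\ell,p^j})$ and $\Cl_p(K_{\ell,p^{j+1}})$ have the same order.
\end{enumerate}
\end{conjecture*}

Condition (b) is a sufficient criterion for capitulation \cite[Th.~1.1]{GrasConj}, and (c) is a tame counterpart of Greenberg's conjecture. The method described above does not reach these statements. A rational prime has at most $[K:\Q]$ prime divisors in $K$, while the rank of $\Cl_p(K)$ may be far larger. One must therefore force the capitulation of classes which have nothing to do with the ramified primes.

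Our approach is to study the class group of $K_{\ell,p^N}$ as a module over its Galois group $\langle\gamma\rangle$. The quotient of this module by $\gamma-1$ is described by genus theory \cite{Chevalley}. The next layer is governed by triple symbols. This phenomenon was discovered by R\'edei \cite{Redei} (see \cite{Stevenhagen} for a modern account), and it has been expressed through Massey products in \cite{LLSWW,Morishita,Sharifi}. The reciprocity law for these symbols allows one to control the second layer by means of Chebotarev's theorem. We have no comparable control over the deeper layers. We will show, however, that the second layer can be chosen so that the whole module is bounded no matter what the deeper layers look like.

\subsection{The main results of this paper}

Let $K$ be a number field of degree $n$ with normal closure $\widetilde K$, and view $G=\Gal(\widetilde K/\Q)$ as a subgroup of the symmetric group $\Sym_n$.

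\begin{definition*}
We call $K$ \emph{generic} if one of the following holds:
\begin{itemize}
\item $n\ge 7$, and $G$ contains the alternating group $\Alt_n$;
\item $n\in\{5,6\}$, $G=\Sym_n$, the field $K$ has a real place, and $\sqrt{-3}\notin\widetilde K$.
\end{itemize}
A prime $p$ is \emph{admissible} for $K$ if above each rational prime there is a prime of $K$ whose ramification index is not divisible by $p$.
\end{definition*}

Every totally real field with $G=\Sym_n$ and $n\ge5$ is generic, and every prime not dividing $n$ is admissible. Our first theorem bounds the class groups along the $p$-tower.

\begin{theorem}\label{th:bounded}
Let $K$ be generic, and let $P$ be a finite set of admissible primes. There exist a constant $\delta>0$ and a set $\cL$ of primes, all unramified in $K$, with the following properties.
\begin{enumerate}
\item\label{it:density} For each $M\ge1$, the set $\cL$ has relative density at least $\delta$ among the primes $\ell\equiv1\pmod M$.
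\item\label{it:bound} Suppose that $\ell\in\cL$, $p\in P$, and $2p^N$ divides $\ell-1$. Put $L=K_{\ell,p^N}$, let $\gamma$ generate $\Gal(L/K)$, and let $r$ be the rank of $\Cl_p(K)$. Then
$$(\gamma-1)^r\Cl_p(L)=0\qquad\text{and}\qquad |\Cl_p(L)|\le|\Cl_p(K)|^r.$$
\end{enumerate}
\end{theorem}

Since these bounds do not involve $N$, they force capitulation as soon as the tower is tall enough.

\begin{theorem}\label{th:capitulation}
Keep the notation of Theorem \ref{th:bounded}. Suppose that $p\in P$ and that $\Cl_p(K)$ has rank $r$ and exponent $p^e$. If $\ell\in\cL$ and $\ell\equiv1\pmod{2p^{re}}$, then $\Cl_p(K)$ capitulates in $K_{\ell,p^{re}}$.

In particular, if every prime dividing the class number of $K$ is admissible, then for all $\ell$ in a set of primes of positive density, every ideal of $K$ becomes principal in $K(\zeta_\ell+\zeta_\ell^{-1})$.
\end{theorem}

We single out two consequences.

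\begin{corollary}\label{cor:gras}
All three parts of Gras's conjecture hold when $K$ is generic and $p$ is admissible. In particular, they hold for every totally real field with Galois group $\Sym_n$, where $n\ge5$, and every prime $p\nmid n$.
\end{corollary}

\begin{corollary}\label{cor:squarefree}
Let $K$ be a number field of degree $n\ge5$ with squarefree discriminant. If $n=6$, assume that $K$ has a real place. Then for all $\ell$ in a set of primes of positive density, every ideal of $K$ becomes principal in $K(\mu_\ell)$.
\end{corollary}

In each degree, a positive proportion of monic integer polynomials have squarefree discriminant \cite{BSW}. Two comments will clarify the scope of these results.

\begin{remark*}
There is no hypothesis on the structure of the class group, and the prime $p$ may divide $|G|$. For $n\ge7$ the field $K$ may even be totally complex, a case which lies outside both Gras's conjecture and Bosca's theorem. The prime $p=2$ presents a special difficulty, because the relevant triple symbols then obey a symmetry law and cannot be prescribed independently. Proposition \ref{pr:form} is designed to overcome this.
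\end{remark*}

\begin{remark*}
We do not prove Gras's conjecture for every totally real field. Our argument says nothing about fields which are not generic (for instance abelian fields, or fields of degree at most $4$), or about inadmissible divisors of $n$. Admissibility is used only in Lemma \ref{le:rational}. The size of $G$ is used in section \ref{se:frobenius}, to produce enough Frobenius elements.
\end{remark*}

\subsection{Outline of paper}

Section \ref{se:notation} fixes notation and collects the facts we need from class field theory. Section \ref{se:modules} is purely algebraic: it identifies a pattern of relations which bounds a module, and shows that this pattern can be encoded by an alternating form. In section \ref{se:frobenius} we attach a pairing to an element of the absolute Galois group of $\Q$, and we show that every alternating form can be realized by such a pairing. Section \ref{se:relations} converts the pairing attached to a Frobenius element at $\ell$ into relations in $\Cl_p(K_{\ell,p^N})$. The main results are deduced in section \ref{se:proofs}.

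\section{Notation and Background}\label{se:notation}

From now on $K\subset\overline\Q$ is a generic field and $p$ is an admissible prime. We write $G_F$ for the absolute Galois group of a field $F$. All cochains are continuous, and class groups and groups of roots of unity are written additively. We fix a primitive $p$th root of unity, and use it to identify $\mu_p$ with $\Fp$ whenever the Galois action is trivial.

Let $d$ be the rank of the unit group of $K$. Counting infinite places gives
\begin{equation}\label{eq:unit.rank}
d\ge2\ \text{ if $n$ is odd},\qquad d\ge3\ \text{ if $n$ is even}.
\end{equation}
Since $G$ is primitive, $K$ has no proper subfield other than $\Q$. As $K$ is not abelian, its only roots of unity are $\pm1$.

\subsection{Previously established results}

We use the following standard facts. For a place $v$ of $K$, let $\rec_v$ be the local reciprocity map. If $\theta:G_{K_v}\to\Z/p^m\Z$ is a character and $(b)\in H^1(K_v,\mu_{p^m})$ is the Kummer class of $b\in K_v^\times$, then
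\begin{equation}\label{eq:local.invariant}
\inv_v\bigl(\theta\cup(b)\bigr)=p^{-m}\,\theta(\rec_v b)\in\Q/\Z
\end{equation}
(see \cite[Ch.~XIV, \S1]{Serre}). The local invariants of a class in $H^2(K,\mu_{p^m})$ sum to zero, and the class is trivial if they all vanish \cite[Ch.~VIII]{NSW}.

We also need Schur's results \cite{Schur}. For $n\ge5$, the Schur multiplier of $\Alt_n$ has order $2$, except that it has order $6$ when $n\in\{6,7\}$. In the perfect double cover of $\Alt_n$, a product of two disjoint transpositions lifts to elements of order $4$. The Schur multiplier and the abelianization of $\Sym_n$ are $2$-groups, so $H^1(\Sym_n,\F_3)=H^2(\Sym_n,\F_3)=0$ for all $n$.

\subsection{Two spaces attached to the class group}

Set $A=\Cl_p(K)$ and $W=\Hom(A,\Fp)$. By class field theory, $W$ is the group of characters $G_K\to\Fp$ which are unramified at all places, finite and infinite. Let $\Sel\subset K^\times/K^{\times p}$ consist of the classes of elements $u$ with $(u)=\mathfrak a^p$ for some fractional ideal $\mathfrak a$. Setting $\pi(u)=[\mathfrak a]$ gives an exact sequence
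$$0\longrightarrow\mathcal O_K^\times/\mathcal O_K^{\times p}\longrightarrow\Sel\stackrel{\pi}{\longrightarrow}A[p]\longrightarrow0.$$

\begin{lemma}\label{le:rational}
No nonzero element of $W$ is the restriction of a character $G_\Q\to\Fp$. An element of $\Sel$ which is represented by a rational number is represented by $\pm1$.
\end{lemma}

\begin{proof}
For each rational prime $q$, choose $\mathfrak q\mid q$ with ramification index $e_{\mathfrak q}$ prime to $p$. A nonzero character $G_\Q\to\Fp$ is ramified at some $q$. The inertia group at $\mathfrak q$ has index $e_{\mathfrak q}$ in the inertia group at $q$, so the character remains ramified at $\mathfrak q$. If $a\in\Q^\times$ represents an element of $\Sel$, then $p$ divides $e_{\mathfrak q}\ord_q(a)$, and hence $\ord_q(a)$, for every $q$.
\end{proof}

When $p=2$, Kummer theory identifies $W$ with a subspace of $\Sel$. By Lemma \ref{le:rational}, this subspace does not contain the class of $-1$.

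\begin{definition*}
If $p$ is odd, set $U=\Sel$ and $V=U\oplus W$. If $p=2$, let $U$ be a hyperplane in $\Sel$ which contains $W$ and does not contain $-1$, and set $V=U$.
\end{definition*}

In either case $U$ and $W$ are subspaces of $V$, and $\pi:U\to A[p]$ is surjective with kernel of dimension $d$.

\subsection{A choice of cochains}

Choose Kummer cocycles $G_K\to\mu_p$ for the elements of a basis of $U$, and extend linearly. The cocycle attached to $u\in U$ will again be called $u$. For $w\in W$ and $u\in U$, every local invariant of $w\cup u$ vanishes by (\ref{eq:local.invariant}), since $w$ is unramified and the valuations of $u$ are divisible by $p$. Hence there are cochains $\kappa_{u,w}:G_K\to\mu_p$ whose coboundaries satisfy
\begin{equation}\label{eq:kappa}
\partial\kappa_{u,w}=w\cup u.
\end{equation}
We choose them on pairs of basis vectors and extend bilinearly. If $\sigma,\tau\in G_K$ act trivially on $\mu_p$, then (\ref{eq:kappa}) reads
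\begin{equation}\label{eq:kappa.product}
\kappa_{u,w}(\sigma\tau)=\kappa_{u,w}(\sigma)+\kappa_{u,w}(\tau)-w(\sigma)u(\tau).
\end{equation}
Write $[\sigma,\tau]=\sigma\tau\sigma^{-1}\tau^{-1}$. Evaluating $\kappa_{u,w}$ on both sides of $\sigma\tau=[\sigma,\tau]\tau\sigma$ gives
\begin{equation}\label{eq:kappa.commutator}
\kappa_{u,w}([\sigma,\tau])=u(\sigma)w(\tau)-w(\sigma)u(\tau).
\end{equation}

\section{Module-theoretic Preliminaries}\label{se:modules}

\subsection{Relations which bound a module}

Let $\Gamma=\langle\gamma\rangle$ be a finite cyclic $p$-group and put $T=\gamma-1$. The ring $\Lambda=\Z_p[\Gamma]$ is local, with maximal ideal $\m=(p,T)$. The relations in the next result are modeled on the Kronecker blocks in the theory of matrix pencils. The important feature is that they are specified only modulo $\m TX$.

\begin{proposition}\label{pr:chain}
Let $X$ be a finite $\Lambda$-module generated by $x_1,\dots,x_r$, and let $e_1\ge\dots\ge e_r\ge1$. Suppose that for each $1\le k\le r$ we have
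\begin{equation}\label{eq:chain}
p^{e_k}x_k\in TX\qquad\text{and}\qquad Tx_k\in\sum_{i<k}\Lambda\,p^{e_i}x_i+\m TX.
\end{equation}
Then $T^rX=0$ and $|X|\le|X/TX|^r$.
\end{proposition}

\begin{proof}
We prove that $T^rX=0$ by induction on $r$, the case $r=0$ being trivial. The case $k=1$ of (\ref{eq:chain}) gives $Tx_1=Tx'$ for some $x'\in\m X$. Put $y=x_1-x'$, so that $Ty=0$, and let $\overline X=X/\Lambda y$. The image $\overline x_1$ lies in $\m\overline X$, so $\overline x_2,\dots,\overline x_r$ generate $\overline X$ by Nakayama's lemma.

Because $e_1$ is the largest exponent, we have $p^{e_1}\overline X\subset T\overline X$. Therefore
$$p^{e_1}\overline x_1\in\m\,p^{e_1}\overline X\subset\m T\overline X.$$
It follows that (\ref{eq:chain}) holds for $\overline X$ and its generators $\overline x_2,\dots,\overline x_r$. By induction $T^{r-1}X\subset\Lambda y$, and so $T^rX=0$. The bound on $|X|$ follows because each $T^jX/T^{j+1}X$ is a quotient of $X/TX$.
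\end{proof}

\subsection{Encoding the relations in an alternating form}

By an \emph{ordered basis} of $A$ we mean a sequence $a_1,\dots,a_r$ of nonzero elements with $A=\bigoplus\langle a_i\rangle$ whose orders do not increase. Its \emph{dual basis} is the basis $w_1,\dots,w_r$ of $W$ with $w_i(a_j)=\delta_{ij}$.

\begin{proposition}\label{pr:form}
Let $U'\subset U$ be a subspace such that $\pi:U'\to A[p]$ is surjective with kernel of dimension at least $2$. Then there exist an alternating form $B$ on $V$, an ordered basis $a_1,\dots,a_r$ of $A$, and elements $u_1,\dots,u_r\in U'$ such that for each $1\le k\le r$,
\begin{equation}\label{eq:form}
\pi(u_k)\in\langle a_1,\dots,a_{k-1}\rangle\qquad\text{and}\qquad B(u_k,w)=w(a_k)\ \text{ for all }w\in W.
\end{equation}
\end{proposition}

For odd $p$ this is easy, because $U\cap W=0$ and $B$ may be prescribed freely on $U\times W$. The following argument works for any relative position of $U$ and $W$. It builds $B$ one hyperbolic plane at a time, adjusting the basis of $A$ along the way.

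\begin{proof}
For an even integer $m\ge0$, let a \emph{partial solution of size $m$} consist of an alternating form $B$ on $V$, an ordered basis of $A$, and elements $u_1,\dots,u_m\in U'$ which form a basis of a complement to the radical of $B$, such that (\ref{eq:form}) holds for $k\le\min\{m,r\}$. The zero form gives a partial solution of size $0$. It suffices to pass from size $m<r$ to size $m+2$.

Let $R=\langle u_1,\dots,u_m\rangle$, let $H$ be the radical of $B$, and let $w_1,\dots,w_r$ be the dual basis. For $i>m$ the vector $w_i$ is orthogonal to $R$ by (\ref{eq:form}), so it lies in $H$. The space
$$U''=\{u\in U':\pi(u)\in\langle a_1,\dots,a_m\rangle\}$$
contains $R$ and has dimension at least $m+2$. Hence $U''\cap H$ contains a plane $Y$. Choose a plane $Z\subset H$ with a basis $z_{m+1},z_{m+2}$ such that $z_i=w_i$ whenever $i\le r$.

Two subspaces of equal dimension always have a common complement. (If they are proper, adjoin to both a vector outside their union, and repeat.) So we may write $H=Y\oplus H'=Z\oplus H'$. On $V=R\oplus Y\oplus H'$, let $B'$ be the orthogonal sum of $B|_R$, a nondegenerate alternating form on $Y$, and the zero form on $H'$. Then $B'(u_k,\cdot)=B(u_k,\cdot)$ for $k\le m$.

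Since $Z$ projects isomorphically to $Y$ along $H'$, the form $B'$ pairs $Y$ and $Z$ perfectly. Let $y_{m+1},y_{m+2}$ be the basis of $Y$ with $B'(y_k,z_i)=\delta_{ki}$, and set
$$u_k=y_k-\sum_{i\le m}B'(y_k,w_i)\,u_i\in U''\qquad(k=m+1,\,m+2).$$
Then $u_1,\dots,u_{m+2}$ is a basis of $R\oplus Y$, and $B'(u_k,w_i)=\delta_{ki}$ for all $i\le\min\{m+2,r\}$. Finally, for $m<k\le\min\{m+2,r\}$, replace $a_k$ by
$$a_k+\sum_{i>m+2}c_{ki}\,a_i,$$
where $c_{ki}\in\Z$ lifts $B'(u_k,w_i)$. The order of each $a_i$ in this sum divides the order of $a_k$, so the result is again an ordered basis. With respect to it, $B'$ satisfies (\ref{eq:form}) for all $k\le\min\{m+2,r\}$.
\end{proof}

\section{Frobenius Elements and Alternating Forms}\label{se:frobenius}

We will need primes $\ell$ which satisfy many congruence and power residue conditions. To keep these from interfering with our other requirements, we take all Frobenius elements from the group
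$$\Omega=\Gal(\overline\Q/\Q^{\mathrm{solv}}),$$
where $\Q^{\mathrm{solv}}$ is the maximal solvable extension of $\Q$. This is a normal subgroup of $G_\Q$ with no nontrivial finite abelian quotient, and its image in $G$ is $\Alt_n$. Put $\Omega_K=\Omega\cap G_K$ and $\Omega_0=\Omega\cap G_{\widetilde K}$. Then $\Omega_K$ has index $n$ in $\Omega$, and
$$\Omega/\Omega_0\simeq\Alt_n,\qquad\Omega_K/\Omega_0\simeq\Alt_{n-1},\qquad G_K/\Omega_K\simeq G_\Q/\Omega.$$
Each $v\in V$ restricts to a homomorphism $\Omega_K\to\Fp$.

\subsection{Independence of conjugates}

Let $s_1,\dots,s_n\in\Omega$ represent the left cosets of $\Omega_K$, and let $V^*$ be the dual of $V$. Define a homomorphism $\rho=(\rho_1,\dots,\rho_n):\Omega_0\to(V^*)^n$ by
$$\rho_i(\sigma)(v)=v(s_i^{-1}\sigma s_i).$$
It does not depend on the choice of representatives.

\begin{proposition}\label{pr:independence}
The image of $\rho$ contains every vector $(\phi_1,\dots,\phi_n)$ with $\sum\phi_i=0$.
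\end{proposition}

The proof rests on the following lemma.

\begin{lemma}\label{le:invariant}
If $v\in V$ and the restriction $v|_{\Omega_0}$ is invariant under conjugation by $\Omega$, then $v=0$.
\end{lemma}

\begin{proof}
Conjugation by $G_K$ acts trivially on the restrictions to $\Omega_K$ of elements of $W$, and through the mod $p$ cyclotomic character on those of $U$. For odd $p$ these two characters are distinct. The hypothesis is preserved by this action, so we may assume that $v$ lies in $U$ or in $W$. Let $\theta$ be the corresponding character of $G_K$.

Suppose that $v\ne0$. If $v|_{\Omega_K}$ were zero, then the class $v$ would be inflated from $G_K/\Omega_K\simeq G_\Q/\Omega$, and so would come from a class over $\Q$. This is excluded by Lemma \ref{le:rational} and the definition of $U$. Hence $v|_{\Omega_K}\neq0$.

If $v|_{\Omega_0}=0$, then $v$ gives a nonzero class $\eta\in H^1(\Alt_{n-1},\Fp)$. This forces $n=5$ and $p=3$.

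If $v|_{\Omega_0}\ne0$, then the quotient of $\Omega$ by the kernel of $v|_{\Omega_0}$ is a perfect central extension of $\Alt_n$ by $\Fp$. Its class $\eta\in H^2(\Alt_n,\Fp)$ is nonzero. The extension splits over $\Alt_{n-1}$, because $v$ is defined on $\Omega_K$. This rules out $p=2$, since $\Alt_{n-1}$ contains a product of two disjoint transpositions. It also shows, by corestriction, that $p$ divides $n$. Schur's results now force $n=6$ and $p=3$.

In both remaining cases $G=\Sym_n$. The group $G_K$ acts on $\eta$ through $\theta$. On the other hand, it acts on $H^1(\Alt_4,\F_3)$ or $H^2(\Alt_6,\F_3)$ through the sign character, because $H^1(\Sym_4,\F_3)$ and $H^2(\Sym_6,\F_3)$ vanish. The sign character is nontrivial on $G_K$, and it differs from the mod $3$ cyclotomic character because $\sqrt{-3}\notin\widetilde K$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:independence}]
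Conjugation by $\Omega$ permutes the coordinates of $\rho$, so the image of $\rho$ is stable under $\Alt_n$. For any vector $\phi=(\phi_1,\dots,\phi_n)$ we have
$$\bigl(1-(1\,4\,5)\bigr)\bigl(1-(1\,2\,3)\bigr)\phi=(\phi_1-\phi_3,\,0,\,0,\,\phi_3-\phi_1,\,0,\dots,0).$$
As $\Alt_n$ is doubly transitive, it is therefore enough to show that $\rho_1-\rho_3:\Omega_0\to V^*$ is surjective. Suppose that its image annihilates $v\in V$. By double transitivity, $\rho_i(\sigma)(v)$ is then independent of $i$ for each $\sigma\in\Omega_0$. This says that $v|_{\Omega_0}$ is invariant under $\Omega$, and so $v=0$ by Lemma \ref{le:invariant}.
\end{proof}

We will work with all primes of a finite set $P$ at once. Replacing $\sigma\in\Omega_0$ by $\sigma^a$, where $a$ is congruent to $1$ modulo $p$ and divisible by the other primes in $P$, preserves the vector $\rho(\sigma)$ at $p$ and makes it zero at the other primes. So the vectors in Proposition \ref{pr:independence} can be prescribed independently for the various $p\in P$.

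\subsection{The pairing attached to an element of $\Omega$}

\begin{definition*}
If $n$ is odd, we call $g\in\Omega$ \emph{suitable} if its image in $\Alt_n$ is an $n$-cycle. If $n$ is even, we call $g$ \emph{suitable} if $g\in\Omega_K$, its image is an $(n-1)$-cycle, and for each $p\in P$ there is a unit class $\varepsilon\in U$ with $\varepsilon(g)\ne0$.
\end{definition*}

Suitable elements exist. The cycles in question are even permutations, and the condition on units can be arranged by multiplying by an element of $\Omega_0$, using Proposition \ref{pr:independence}.

Let $g$ be suitable. It has one orbit on $\Omega/\Omega_K$ if $n$ is odd, and two if $n$ is even. Let $f_j$ be the length of the $j$th orbit, choose a coset $t_j\Omega_K$ in it with $t_j\in\Omega$, and put
$$g_j=t_j^{-1}g^{f_j}t_j\in\Omega_K.$$
When $n$ is even we take $f_2=1$ and $t_2=1$, so that $g_2=g$. The product of the $g_j$ represents the image of $g$ under the transfer $\Omega\to\Omega_K^{\mathrm{ab}}$, and this homomorphism is trivial. Hence
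\begin{equation}\label{eq:transfer}
\sum_j\theta(g_j)=0\quad\text{for every homomorphism $\theta$ from $\Omega_K$ to a finite abelian group.}
\end{equation}

\begin{definition*}
Let $U_g\subset U$ and $W_g\subset W$ be the subspaces of elements vanishing on every $g_j$. Define a bilinear pairing $\Phi_g:U_g\times W_g\to\Fp$ by
$$\Phi_g(u,w)=\sum_j\kappa_{u,w}(g_j).$$
\end{definition*}

By (\ref{eq:transfer}), we have $U_g=U$ when $n$ is odd. When $n$ is even, $U_g$ is the hyperplane $\{u:u(g)=0\}$, which does not contain $\varepsilon$. In view of (\ref{eq:unit.rank}), the map $\pi:U_g\to A[p]$ is in both cases surjective with kernel of dimension at least $2$.

\begin{proposition}\label{pr:good.element}
There is a suitable $g\in\Omega$ with the following property. For each $p\in P$ there exist an ordered basis $a_1,\dots,a_r$ of $A$ and elements $u_1,\dots,u_r\in U_g$ such that, for each $k$,
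$$\pi(u_k)\in\langle a_1,\dots,a_{k-1}\rangle\qquad\text{and}\qquad\Phi_g(u_k,w)=w(a_k)\ \text{ for all }w\in W_g.$$
\end{proposition}

We first record the symmetry which $\Phi_g$ must obey.

\begin{lemma}\label{le:alternating}
For suitable $g$, the pairing $\Phi_g$ is the restriction of an alternating form on $V$.
\end{lemma}

\begin{proof}
If $p$ is odd, this holds for any pairing, since $U\cap W=0$. Let $p=2$, so that $W_g\subset U_g$. Given $w\in W_g$, let $\widehat w(\sigma)\in\{0,1\}$ be the integer lifting $w(\sigma)$. Equation (\ref{eq:kappa.product}) shows that $\widehat w+2\kappa_{w,w}$ is a homomorphism $\Omega_K\to\Z/4\Z$. Since $\widehat w(g_j)=0$, equation (\ref{eq:transfer}) gives $\Phi_g(w,w)=0$.

Now write $U_g=W_g\oplus C$. For $w,w'\in W_g$ and $c,c'\in C$, the rule
$$(w+c,\ w'+c')\longmapsto\Phi_g(w+c,w')-\Phi_g(c',w)$$
defines an alternating form on $U_g$ which extends $\Phi_g$. Composing with a projection $V\to U_g$ extends it to $V$.
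\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:good.element}]
Start with any suitable $g$, and let $h=[\sigma,\tau]$ with $\sigma,\tau\in\Omega_0$. The element $gh$ induces the same permutation as $g$, and we use the same $t_j$ for it. We have
$$(gh)_j=g_j\cdot h_{j,f_j-1}\cdots h_{j,1}h_{j,0},\qquad\text{where }h_{j,i}=(g^it_j)^{-1}h\,(g^it_j).$$
Each $h_{j,i}$ is a commutator in $\Omega_0$, so every element of $V$ vanishes on it. Hence $gh$ is suitable, $U_{gh}=U_g$ and $W_{gh}=W_g$. The elements $g^it_j$ represent all the cosets of $\Omega_K$. So (\ref{eq:kappa.product}) and (\ref{eq:kappa.commutator}) give
$$\Phi_{gh}(u,w)-\Phi_g(u,w)=\sum_{i=1}^n\Bigl(\rho_i(\sigma)(u)\,\rho_i(\tau)(w)-\rho_i(\sigma)(w)\,\rho_i(\tau)(u)\Bigr).$$

Fix $p\in P$ and $\phi,\phi'\in V^*$. By Proposition \ref{pr:independence} we may choose $\sigma$ and $\tau$ with
$$\rho(\sigma)=(\phi,-\phi,0,0,\dots,0),\qquad\rho(\tau)=(\phi',0,-\phi',0,\dots,0),$$
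and with zero vectors at the other primes of $P$. The pairing at $p$ then changes by $\phi(u)\phi'(w)-\phi(w)\phi'(u)$, and the other pairings do not change. Forms of this shape span the space of alternating forms on $V$.

Together with Lemma \ref{le:alternating}, this shows that after finitely many such modifications we can make $\Phi_g$ equal to the restriction of any given alternating form, independently for each $p\in P$. We choose the form provided by Proposition \ref{pr:form} for $U'=U_g$.
\end{proof}

\section{Relations in the Class Group}\label{se:relations}

Fix a suitable $g\in\Omega$. Choose a finite Galois extension $E_0/\Q$ which contains $\widetilde K$ and $\mu_p$ for each $p\in P$, and such that all the functions $u$, $w$ and $\kappa_{u,w}$ factor through $\Gal(E_0/K)$. Let $S$ be a finite set of rational primes containing $P$ and the primes ramified in $E_0$. We take $S$ large enough that, for each $p\in P$, every element of $U$ is represented by an $S$-unit. Put
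$$E=E_0\bigl(\sqrt[p]{q}:q\in S,\ p\in P\bigr).$$
This field is Galois over $\Q$ and unramified outside $S$.

\begin{definition*}
Let $\cL_g$ be the set of primes $\ell\notin S$ whose Frobenius class in $\Gal(E/\Q)$ contains $g|_E$.
\end{definition*}

For the rest of this section we fix $\ell\in\cL_g$, $p\in P$ and $N\ge1$ with $2p^N\mid\ell-1$. We write $L=K_{\ell,p^N}$ and $X=\Cl_p(L)$. We also fix a generator $\gamma$ of $\Gal(L/K)$, and use the notation $T$ and $\m$ of section \ref{se:modules}. Our goal is the following form of R\'edei reciprocity.

\begin{proposition}\label{pr:reciprocity}
The norm induces an isomorphism $X/TX\simeq A$. Moreover, there is an integer $c$ prime to $p$ with the following property. Suppose that $u\in U_g$ and $a\in A$ satisfy $\Phi_g(u,w)=w(a)$ for all $w\in W_g$. If $z,x\in X$ have norms $\pi(u)$ and $a$ respectively, then
$$pz\equiv c\,Tx\pmod{\m TX}.$$
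\end{proposition}

\subsection{The primes above $\ell$}

Choose a place $\lambda$ of $\overline\Q$ above $\ell$ whose Frobenius element agrees with $g$ on $E$. The primes of $K$ above $\ell$ are the restrictions $\fl_j$ of the places $\lambda_j=t_j^{-1}\lambda$. The prime $\fl_j$ has residue degree $f_j$, and a Frobenius element of $\lambda_j$ in $G_K$ agrees with $g_j$ on $E$. We always use the decomposition group of $\lambda_j$ when localizing at $\fl_j$.

The extension $L/K$ is totally ramified at each $\fl_j$ and unramified elsewhere. The infinite places split in it because $2p^N\mid\ell-1$. Let $H_L$ be the Hilbert $p$-class field of $L$, put $\cG=\Gal(H_L/K)$, and identify $X$ with $\Gal(H_L/L)$. The inertia group $I_j\subset\cG$ of $\lambda_j$ maps isomorphically onto $\Gal(L/K)$. We regard $\gamma$ as a generator of $I_1$, so that $\cG=X\rtimes\langle\gamma\rangle$. The completion of $H_L$ at $\lambda_j$ is the compositum of the completion of $L$ with an unramified extension, so the decomposition group of $\lambda_j$ in $\cG$ is abelian.

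\begin{lemma}\label{le:genus}
The norm induces an isomorphism $X/TX\simeq A$. If $n$ is even, every class in $U_g$ is represented by an $S$-unit $u$ such that $\rec_{\fl_2}(u)$ is trivial in $\cG$.
\end{lemma}

\begin{proof}
The commutator subgroup of $\cG$ is $TX$, so $X/TX=\cG^{\mathrm{ab}}/I_1$. The group $A$ is the quotient of $\cG^{\mathrm{ab}}$ by all the inertia groups, and the resulting map $X\to A$ is the norm. If $n$ is odd there is nothing more to prove.

Suppose that $n$ is even, so that $K_{\fl_2}=\Q_\ell$. The map $\rec_{\fl_2}$ sends $\Z_\ell^\times$ onto the cyclic group $I_2$. An $S$-unit $u$ representing a class in $U$ is sent to a $p$th power if and only if it is a $p$th power modulo $\fl_2$, that is, if and only if $u(g)=0$. Let $\varepsilon$ be a unit with $\varepsilon(g)\ne0$. Then $\rec_{\fl_2}(\varepsilon)$ generates $I_2$, and Artin reciprocity gives $\rec_{\fl_1}(\varepsilon)\rec_{\fl_2}(\varepsilon)=1$ in $\cG^{\mathrm{ab}}$. So the image of $I_2$ in $\cG^{\mathrm{ab}}$ lies in that of $I_1$, which proves the first claim. For the second, multiply any $S$-unit representative by a suitable power of $\varepsilon^p$.
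\end{proof}

Let $\chi:G_\Q\to\Fp$ be the character of conductor $\ell$ with $\chi(\gamma)=1$. Since $g$ fixes $\Q^{\mathrm{solv}}$, the prime $\ell$ splits completely in $\Q(\mu_p,\sqrt[p]{q})$ for each $q\in S$. Thus $q$ is a $p$th power modulo $\ell$, and
\begin{equation}\label{eq:chi.trivial}
\chi\text{ vanishes on the decomposition groups above $S$ and above $\infty$.}
\end{equation}

\begin{lemma}\label{le:local}
There is an integer $c$ prime to $p$, independent of $j$, such that every unramified character $\kappa:G_{K_{\fl_j}}\to\mu_p\simeq\Fp$ satisfies
$$\inv_{\fl_j}(\chi\cup\kappa)=\frac{c}{p}\,\kappa(\Fr_{\fl_j}).$$
\end{lemma}

\begin{proof}
Since $\chi$ is tamely ramified at $\ell$, there is an isomorphism $\iota:\mu_p(\F_\ell)\to\Fp$ with $\chi(\rec_\ell y)=\iota(y^{(\ell-1)/p})$ for all $y\in\Z_\ell^\times$. The character $\kappa$ is the Kummer class of a local unit $b$. Write $Nb$ for its norm to $\Q_\ell$. Modulo $\lambda_j$ we have
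$$\kappa(\Fr_{\fl_j})\equiv b^{(\ell^{f_j}-1)/p}\equiv(Nb)^{(\ell-1)/p}.$$
Since $\chi(\rec_{\fl_j}b)=\chi(\rec_\ell Nb)$, equation (\ref{eq:local.invariant}) gives the stated formula, with $c$ determined by the composite
$$\Fp\simeq\mu_p\longrightarrow\mu_p(\F_\ell)\stackrel{\iota}{\longrightarrow}\Fp.$$
The middle map is reduction modulo $\lambda_j$. It does not depend on $j$, because $t_j\in\Omega$ acts trivially on $\mu_p$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:reciprocity}}

The first assertion is part of Lemma \ref{le:genus}. Take $c$ as in Lemma \ref{le:local}, and choose $m\ge1$ with $p^mX=0$. It suffices to show that
\begin{equation}\label{eq:goal}
\psi(pz)=c\,\psi(Tx)
\end{equation}
for every homomorphism $\psi:X\to\Z/p^m\Z$ which vanishes on $\m TX$. We will obtain this by summing the local invariants of a triple Massey product.

The map $y\mapsto\psi(Ty)$ vanishes on $\m X$. Since $X/\m X\simeq A/pA$, there is a unique $w\in W$ with
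$$\psi(Ty)=p^{m-1}\,w(N_{L/K}\,y)\qquad\text{for all }y\in X.$$
The prime of $L$ above $\fl_j$ is fixed by $\gamma$ and has norm $\fl_j$. Taking $y$ to be the $p$-part of its class, we see that $w$ vanishes on the decomposition group at $\fl_j$. In particular $w\in W_g$.

For $\sigma\in G_K$, write its image in $\cG$ as $y_\sigma\gamma^{k_\sigma}$ with $y_\sigma\in X$, and put $\xi(\sigma)=\psi(y_\sigma)$. We have $k_\sigma\equiv\chi(\sigma)\pmod p$, and $N_{L/K}\,y_\sigma$ is the image of $\sigma$ in $A$. Moreover
$$y_{\sigma\tau}=y_\sigma+\gamma^{k_\sigma}y_\tau\equiv y_\sigma+y_\tau+k_\sigma Ty_\tau\pmod{T^2X}.$$
Applying $\psi$ gives
\begin{equation}\label{eq:xi}
\partial\xi=-p^{m-1}\,\chi\cup w.
\end{equation}

Represent $u$ by an $S$-unit, again denoted $u$, chosen as in Lemma \ref{le:genus} when $n$ is even. Our cocycle for $u$ has the form $\sigma\mapsto\sigma(\alpha)/\alpha$ for some $p$th root $\alpha$ of this element. A $p^{m-1}$th root of $\alpha$ defines a Kummer cocycle $\widetilde u:G_K\to\mu_{p^m}$ with $p^{m-1}\widetilde u=u$. Consider the cochain
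$$\beta=\xi\cup\widetilde u-\chi\cup\kappa_{u,w},$$
which takes values in $\mu_{p^m}$. By (\ref{eq:xi}) and (\ref{eq:kappa}), both $\xi\cup\widetilde u$ and $\chi\cup\kappa_{u,w}$ have coboundary $-\chi\cup w\cup u$. Hence $\beta$ is a $2$-cocycle. We compute its invariant at each place $v$ of $K$.

If $v$ is infinite, then $\xi$ and $\chi$ vanish on the decomposition group, and the invariant is zero. If $v$ is finite and does not lie above $S\cup\{\ell\}$, then all four cochains in $\beta$ are unramified at $v$. So $\beta$ is locally inflated from $\widehat\Z$, and its invariant is again zero.

Suppose that $v$ lies above $S$. By (\ref{eq:chi.trivial}) the second term of $\beta$ vanishes locally, and by (\ref{eq:xi}) the restriction of $\xi$ is a character. It is unramified because $H_L/K$ is unramified at $v$. Equation (\ref{eq:local.invariant}) gives
$$\inv_v\beta=p^{-m}\ord_v(u)\,\xi(\Fr_v).$$

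Finally, suppose that $v=\fl_j$. Since $w$ vanishes locally, both $\xi$ and $\kappa_{u,w}$ restrict to characters, and the latter is unramified. The term $\xi\cup\widetilde u$ has invariant $p^{-m}\xi(\rec_vu)$. This is zero for $j=1$, because $u$ is a unit at $\fl_1$ and $\xi$ vanishes on $I_1$. It is zero for $j=2$ by our choice of representative. Lemma \ref{le:local} therefore gives
$$\inv_{\fl_j}\beta=-\frac cp\,\kappa_{u,w}(g_j).$$

The invariants sum to zero, so in $\Z/p^m\Z$ we have
\begin{equation}\label{eq:sum}
\sum_{v\mid S}\ord_v(u)\,\psi(y_{\Fr_v})=c\,p^{m-1}\,\Phi_g(u,w).
\end{equation}
Write $(u)=\mathfrak a^p$ and $z'=\sum_v\ord_v(\mathfrak a)\,y_{\Fr_v}$. The left side of (\ref{eq:sum}) is $\psi(pz')$. The norm of $z'$ is $[\mathfrak a]=\pi(u)$, so $z'-z\in TX$ and $\psi(pz')=\psi(pz)$. Since $w\in W_g$, the right side of (\ref{eq:sum}) is $c\,p^{m-1}w(a)=c\,\psi(Tx)$. This proves (\ref{eq:goal}). \qed

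\section{Proofs of Theorems \ref{th:bounded} and \ref{th:capitulation}}\label{se:proofs}

\begin{proof}[Proof of Theorem \ref{th:bounded}]
Choose $g$ as in Proposition \ref{pr:good.element}, and put $\cL=\cL_g$ and $\delta=[E:\Q]^{-1}$. The element $g$ fixes $\mu_M$. So every prime $\ell\notin S$ not dividing $M$ whose Frobenius class in $\Gal(E(\mu_M)/\Q)$ contains $g$ lies in $\cL$ and is congruent to $1$ modulo $M$. By Chebotarev's theorem, the set $\{\ell\in\cL:\ell\equiv1\pmod M\}$ has a density, and this density is at least $[E(\mu_M):\Q]^{-1}\ge\delta/\varphi(M)$. This proves (\ref{it:density}).

For (\ref{it:bound}) we may assume $N\ge1$. Let $a_k$ and $u_k$ be as in Proposition \ref{pr:good.element}, and let $p^{e_k}$ be the order of $a_k$. By Proposition \ref{pr:reciprocity} we have $X/TX\simeq A$, so we may choose $x_k\in X$ with norm $a_k$. These elements generate $X$ by Nakayama's lemma, and $p^{e_k}x_k\in TX$.

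The class $\pi(u_k)$ lies in $\langle a_1,\dots,a_{k-1}\rangle$ and is killed by $p$. It is therefore the norm of an element
$$z_k\in\sum_{i<k}\Z\,p^{e_i-1}x_i.$$
Proposition \ref{pr:reciprocity} gives $c\,Tx_k\equiv pz_k\pmod{\m TX}$ with $c$ prime to $p$. So the relations (\ref{eq:chain}) hold, and Proposition \ref{pr:chain} yields $T^rX=0$ and $|X|\le|A|^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:capitulation}]
We may assume $A\ne0$. Put $N=re$, $L=K_{\ell,p^N}$ and $X=\Cl_p(L)$. The norm $X\to A$ is surjective, and its composite with extension of ideals is multiplication by
$$\nu=\sum_{i=0}^{p^N-1}\gamma^i=\sum_{j=1}^{p^N}\binom{p^N}{j}T^{j-1}.$$
So we must show that $\nu X=0$. The terms with $j>r$ act as zero, since $T^rX=0$. For $j\le r$, the binomial coefficient has $p$-adic valuation
$$N-\ord_p(j)\ge re-(j-1)\ge e(r-j+1).$$
Since $p^eX\subset TX$, the $j$th term maps $X$ into $T^{r-j+1}T^{j-1}X=0$.

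For the last statement, let $P$ be the set of primes dividing the class number, and let $M$ be twice the product of the corresponding numbers $p^{re}$. The primes $\ell\in\cL$ with $\ell\equiv1\pmod M$ have positive density. For each of them, all the fields $K_{\ell,p^{re}}$ lie in $K(\zeta_\ell+\zeta_\ell^{-1})$, so every primary component of the class group capitulates there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gras}]
Apply Theorem \ref{th:bounded} with $P=\{p\}$. For every $N$, there are infinitely many $\ell\in\cL$ with $\ell\equiv1\pmod{2p^N}$, and we check the three statements for these primes. Part (a) holds when $N\ge re$, by Theorem \ref{th:capitulation}.

The group $\Cl_p(K_{\ell,p^N})$ is annihilated by $T^r$, and hence by $p^{re}$. So (b) holds with $j=N$ once $N\ge re+\lfloor\log_pr\rfloor$.

The orders of the groups $\Cl_p(K_{\ell,p^j})$ do not decrease with $j$, because the tower is totally ramified. They all lie between $|A|$ and $|A|^r$. So (c) holds once $N>(r-1)\log_p|A|$.
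\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:squarefree}]
Let $q$ be a prime which ramifies in $K$. Since $q$ divides the discriminant exactly once, one prime above $q$ is tamely ramified with index $2$ and residue degree $1$, and the others are unramified. As $n\ge3$, some prime above $q$ is unramified. Hence every $p$ is admissible.

The nontrivial inertia groups in $G$ are generated by transpositions, and by Minkowski's theorem they generate $G$. A transitive group generated by transpositions is the full symmetric group, so $G=\Sym_n$. The only quadratic subfield of $\widetilde K$ is then generated by the square root of the discriminant. This discriminant is not $-3$ by Minkowski's bound, so $\sqrt{-3}\notin\widetilde K$. Finally, $K$ has a real place if $n=5$, and by hypothesis also if $n=6$. Thus $K$ is generic, and Theorem \ref{th:capitulation} applies.
\end{proof}

\end{document}
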